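\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\def\eps{\epsilon}
\def\L{\Lambda}
\def\O{{\cal O}}
\begin{document}

\begin{center}
{\large\bf $Z$ boson pair production through a heavy radion:\\
the electroweak corrections at next-to-leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
{\it We derive the complete next-to-leading-order electroweak correction to the resonant rate $gg\to\phi\to ZZ$ for a Randall-Sundrum radion much heavier than the electroweak scale. The result is analytic and includes all non-logarithmic terms. In production, the trace anomaly is accompanied by a two-loop form factor of $H^\dagger H$ which does not vanish at large radion mass. For a minimally coupled Higgs field it is four times the Yukawa term of the two-loop beta function. In the decay, we calculate both the $ZZ$ width and the inclusive total width. The Higgs self-coupling and the curvature-Higgs coupling cancel in the correction to their ratio. The rate changes by about $-2\%$, $-10\%$ and $-16\%$ for radion masses of $1$, $1.9$ and $3$ TeV. The known Sudakov logarithms alone overstate this reduction by ten percentage points. We give the resulting LHC cross sections and the bound on the radion vev that follows from an ATLAS limit.}

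\section{Introduction}

In the Randall-Sundrum (RS) model \cite{RS} the weak scale is generated from the Planck scale by the warped geometry
\begin{equation}
ds^2=e^{-2kR_c|\theta|}\eta_{\mu\nu}dx^\mu dx^\nu-R_c^2d\theta^2 ,
\end{equation}
with the Standard Model (SM) placed on the brane at $\theta=\pi$. Once the distance between the branes is stabilized \cite{GW}, its fluctuation is a massive scalar, the radion $\phi$. We call its mass $M$ and its vacuum expectation value (vev) $\L$. The QCD trace anomaly gives it a large gluon-fusion cross section \cite{GRW,Cheung}. Das \cite{Das} studied $gg\to\phi\to ZZ\to4\ell$ at leading order for $M\le1$ TeV. Searches in this channel now extend to 3 TeV \cite{ATLAS,CMS}.

Radion benchmarks \cite{Carvalho} and recent LHC studies \cite{BF} treat the electroweak interaction at lowest order. The QCD corrections can be taken from the calculation for a generic scalar, which reaches N$^3$LO with a scale uncertainty of a few per cent \cite{N3LO}. For a TeV-scale radion the missing electroweak correction is larger than this uncertainty. Here we calculate it, at leading power in $v^2/M^2$, where $v=246$ GeV.

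Several earlier works are close to ours.
\begin{itemize}
\item The one-loop dilaton-$ZZ$ vertex was studied in Ref.~\cite{Coriano}. The one-loop $ZZ$ partial width of a singlet scalar was obtained up to 1 TeV in Ref.~\cite{RM}.
\item The electroweak logarithms in the decay of a heavy singlet were resummed in Ref.~\cite{AKN}. The collinear function of a longitudinal $Z$ is given in Ref.~\cite{CFKM}.
\item Two-loop graphs of the topology met in Sec.~2.2, with physical Higgs bosons in the loop, occur in the quartic-coupling corrections to $gg\to hh$ \cite{HH}.
\end{itemize}
The logarithms below are therefore known, and Sec.~3.1 is a short explicit evaluation of an amplitude whose ingredients exist. A partial width does not determine the rate, however. At one loop it even depends on how the curvature-Higgs coupling is renormalized. To our knowledge, the electroweak corrections to radion production and to its inclusive width are new, and so is the scheme-independent correction to the rate, Eqs.~(\ref{dgg}), (\ref{dB}) and (\ref{main}).

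Section 2 sets up the radion couplings and treats production. Section 3 treats the decay and assembles the rate. Numbers are given in Sec.~4, and Sec.~5 concludes.

\section{Effective interaction of the radion with the SM fields}

\subsection{The trace of the energy-momentum tensor}

We work at lowest order in $1/\L$, where ${\cal L}_{int}=\phi\,T^\mu_\mu/\L$. The Higgs potential is $-m^2\O+\lambda\O^2$ with $\O=H^\dagger H$. We keep the gauge couplings $g_s,g,g'$ and the top Yukawa coupling $y$. With $c=\cos\theta_W$ and $g_Z=g/c$, define
\begin{equation}
\kappa=\frac1{16\pi^2},\qquad C_W=\frac{g^2}2,\qquad C_Z=\frac{g_Z^2}4,\qquad C=C_W+C_Z=\frac{3g^2+g'^2}4 .
\end{equation}
Up to terms that vanish by the equations of motion, the renormalized trace is \cite{trace}
\begin{equation}\label{T}
T^\mu_\mu=-\zeta\,\Box\O-2m^2[1+O(\kappa)]\,\O+\frac{\beta_s}{2g_s}G^a_{\mu\nu}G^{a\mu\nu}+\sum_i\beta_i\O_i .
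\end{equation}
The $\O_i$ are the dimension-four operators conjugate to $g,g',y,\lambda$, and each $\beta_i$ is of order $\kappa$. The coefficient $\zeta=1-6\xi$ contains the curvature-Higgs coupling $\xi$. We take Eq.~(\ref{T}), with $\overline{\rm MS}$ operators, as the definition of $\zeta(\mu)$. We assume that $\zeta$ is of order one; minimal coupling is $\zeta=1$. On the radion pole, $s=M^2$, the first term equals $\zeta M^2\O$ and the second is a power correction.

Reference \cite{Das} attributes an extra contribution to the off-shell top vertex. That vertex can be written as
\begin{equation}
\tfrac32(\slashed p+\slashed p')-4m_t=\tfrac32\left[(\slashed p-m_t)+(\slashed p'-m_t)\right]-m_t .
\end{equation}
The bracket is an equation-of-motion term and cancels against the contact graphs, as shown by Boos et al.~\cite{Boos}. We therefore do not use the loop function of Ref.~\cite{Das}. For $\zeta=1$ the leading $\phi gg$ amplitude is proportional to $7+F_t$ \cite{GRW,Cheung}. Above threshold, with $x_i=4m_i^2/M^2$,
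\begin{equation}
F_t=x_t\left[1-\frac{1-x_t}4\left(\ln\frac{1+\sqrt{1-x_t}}{1-\sqrt{1-x_t}}-i\pi\right)^2\right].
\end{equation}
Since $F_t\to0$ for large $M$, the anomaly dominates.

\subsection{Effective radion-gluon coupling at two loops}

\subsubsection{The anomaly term}

The two-loop SM beta function is \cite{MV}
\begin{equation}\label{beta}
\frac{\beta_s}{2g_s}=-\frac72\kappa g_s^2\left[1+\frac\kappa7\left(26g_s^2+2y^2-\frac92g^2-\frac{11}6g'^2\right)\right].
\end{equation}
The two-gluon matrix element of $G^2$ has no purely electroweak correction, since gluons are electroweak singlets. The terms $\beta_i\O_i$ contribute to it only at higher loop order or with a factor $v^2/M^2$.

This leaves $\zeta M^2\O$. Because of the factor $M^2$, a term $G^2/s$ in $\langle gg|\O|0\rangle$ survives at large $M$. We now show that such a term arises at order $g_s^2y^2$.

\subsubsection{The form factor of $H^\dagger H$}

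We calculate in the massless, unbroken theory. The amplitude turns out to have no ultraviolet, soft or collinear divergence, so masses and vev insertions give only power corrections.

In the lowest-order graphs the two scalars leaving $\O$ attach to a quark loop that also carries the gluons. The two complex components of $H$ contribute equally, through $(t_L,t_R)$ and $(b_L,t_R)$. The colour factor is $\frac12\delta^{ab}$. We may thus use one neutral complex scalar and one Dirac fermion of abelian charge $e$, then multiply by two and set $e^2=g_s^2/2$.

Only gluons of equal helicity couple to a scalar. In Euclidean notation we take
\begin{equation}
A_\mu=\sum_{i=1,2}\varepsilon_{i\mu}e^{ip_i\cdot x},\qquad p_i^2=\varepsilon_i\cdot p_j=0,\qquad q=p_1+p_2,\qquad q^2=-s .
\end{equation}
For equal helicities this field is self-dual, and $(\varepsilon_1\cdot k)(\varepsilon_2\cdot k)=\frac12\varepsilon_1\cdot\varepsilon_2\,k_\perp^2$. Here $\perp$ means orthogonal to $p_1$ and $p_2$.

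We first need the scalar Green function $\Delta=(-D^2)^{-1}$. Let $d_{ab}=(k-ap_1-bp_2)^2$. The term of $\Delta$ bilinear in $\varepsilon_1,\varepsilon_2$, between momenta $k-q$ and $k$, is
\begin{align}
\Delta^{(2)}&=\frac{2e^2\varepsilon_1\cdot\varepsilon_2}{d_{00}d_{11}}\left[\frac{k_\perp^2}{d_{10}}+\frac{k_\perp^2}{d_{01}}-1\right]\nonumber\\
&=-\frac{2e^2\varepsilon_1\cdot\varepsilon_2}{q^2}\left[\frac1{d_{00}}+\frac1{d_{11}}-\frac1{d_{10}}-\frac1{d_{01}}\right].\label{pf}
\end{align}
The second line follows from the identities
\[
d_{00}+d_{11}-d_{10}-d_{01}=q^2,\qquad d_{00}d_{11}-d_{10}d_{01}=q^2k_\perp^2 .
\]
Put $z=x-x'$, $D_0=1/(4\pi^2z^2)$ and $E_i=\int_0^1du\,e^{ip_i\cdot(x'+uz)}$. Using $z^2-z_\perp^2=4(p_1\cdot z)(p_2\cdot z)/q^2$, the Fourier transform of Eq.~(\ref{pf}) is
\begin{equation}
\Delta^{(2)}(x,x')=\tfrac12e^2\varepsilon_1\cdot\varepsilon_2\,(z^2-z_\perp^2)E_1E_2D_0 .
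\end{equation}
Now compare this with the straight Wilson line $U=\exp(ie\sum_i\varepsilon_i\cdot z\,E_i)$. The first-order term of $\Delta$ is $2e\,\varepsilon_1\cdot k/(d_{00}d_{10})$, which transforms into that of $UD_0$. The bilinear term of $UD_0$ is $-\frac12e^2\varepsilon_1\cdot\varepsilon_2\,z_\perp^2E_1E_2D_0$. To this order, therefore,
\begin{equation}\label{w}
\Delta=U\,(D_0+w),\qquad w=w_0E_1E_2,\qquad w_0=2\kappa e^2\varepsilon_1\cdot\varepsilon_2=\frac{\kappa e^2F^2}s ,
\end{equation}
where $F^2=-2q^2\varepsilon_1\cdot\varepsilon_2$ is the bilinear part of $F_{\mu\nu}F_{\mu\nu}$ at the origin.

For the fermion we use a device from instanton calculus \cite{BCCL}. In a self-dual field $\slashed D^2=D^2$ on one chirality, say $P_+$. The propagator is then $S=-\slashed D\Delta P_+-\Delta\slashed DP_-$. For $x\ne x'$ the fermion loop between the two Yukawa vertices becomes
\begin{align}
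P(x,x')&=-{\rm tr}\,[P_-S(x,x')P_+S(x',x)]\nonumber\\
&=2\,D_\mu\Delta(x,x')\,\bar D_\mu\Delta(x',x)=\partial_x^2\,[\Delta(x,x')\Delta(x',x)] .
\end{align}
Both derivatives act on $x$, and $\bar D$ carries the opposite charge. The Wilson lines cancel in the product, so
\[
P^{(2)}=2\,(D_0\,\partial_x^2w+2\,\partial D_0\cdot\partial_xw).
\]
This is integrable at $z=0$. No contact term can be added, because there is no gauge-invariant local operator of dimension two built from $A_\mu$. As a distribution it equals $2[\partial_x^2(D_0w)+\delta(z)w]$. In momentum space,
\begin{equation}
P^{(2)}(k)=2w_0\int_0^1du_1du_2\left[1-\frac{k^2}{(k-a)^2}\right],\qquad a=u_1p_1+u_2p_2 .
\end{equation}
The remaining loop is a convergent difference of two bubbles:
\begin{equation}\label{loop}
y^2\int\frac{d^4k}{(2\pi)^4}\frac{P^{(2)}(k)}{k^2(k-q)^2}
=2\kappa y^2w_0\int_0^1du_1du_2\,\ln\frac{(q-a)^2}{q^2}=-4\kappa y^2w_0 .
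\end{equation}
In the last step we used $(q-a)^2=(1-u_1)(1-u_2)q^2$. The opposite helicity gives the same value. Restoring the two components and the colour factor,
\begin{equation}\label{FF}
\boxed{\ \langle gg|H^\dagger H|0\rangle=-\frac{4\kappa^2y^2g_s^2}{s}\,\langle gg|G^a_{\mu\nu}G^{a\mu\nu}|0\rangle\ }
\end{equation}

There is an independent check. Conformal symmetry allows one parity-even structure for the correlator of a scalar with two conserved currents. For a free charged scalar $\varphi$, the form factor of $|\varphi|^2$ is $w_0$, by Eq.~(\ref{w}) at $z=0$. The coefficient in Eq.~(\ref{loop}) should then be the ratio of the coefficients of $|H|^2$ and $|\varphi|^2$ in the vector self-energy at large momentum. These are $-8\kappa y^2e^2$, from the $m_t^2$ term of the vacuum polarization, and $2e^2$. Their ratio is indeed $-4\kappa y^2$.

\subsubsection{The correction to production}

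We add $\zeta s$ times Eq.~(\ref{FF}) to Eq.~(\ref{beta}) and square. The electroweak correction to $gg\to\phi$ is a factor $1+\delta_{gg}$ with
\begin{equation}\label{dgg}
\boxed{\ \delta_{gg}=\frac{2\kappa}7\left[(2+8\zeta)\,y^2-\frac92g^2-\frac{11}6g'^2\right]\ }
\end{equation}
For $\zeta=1$ the form factor is four times the Yukawa term of the beta function, and it reverses the sign of $\delta_{gg}$.

\section{$Z$ boson pair production at next-to-leading order}

For a narrow radion the rate is the production cross section times $\Gamma_{ZZ}/\Gamma_{tot}$. The four-lepton peak selects the exclusive $ZZ$ state, because an additional heavy particle lowers $m_{4\ell}$ by at least its mass. The total width includes all such emissions.

At leading power and relative order $\kappa$, only $\zeta M^2\O$ contributes to either width. The other terms of Eq.~(\ref{T}) carry a factor $\kappa$ or $v^2/M^2$. Their tree amplitudes into two scalars or two longitudinal bosons are power suppressed, and their interference with $\O$ in any other final state costs a further loop. Below,
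\begin{equation}
L=\ln\frac{M^2}{\mu^2},\qquad L_i=\ln\frac{M^2}{m_i^2}\quad(i=W,Z,t).
\end{equation}

\subsection{The exclusive width}

We use the background-field Feynman gauge \cite{BFM}. Let $\hat\Phi$ and $\eta$ be the background and quantum parts of the four real Higgs components. Let $a_\mu$ be the quantum gauge fields and $T^a$ the real generators, with the couplings included. The quadratic bosonic terms that contain $\eta$ are
\begin{equation}\label{L2}
\tfrac12(\hat D\eta)^2-\tfrac12\eta_i\left[V_{ij}+(T^a\hat\Phi)_i(T^a\hat\Phi)_j\right]\eta_j-2a^a_\mu\,\eta\cdot T^a\hat D^\mu\hat\Phi ,
\end{equation}
where $V_{ij}$ is the Hessian of the potential.

The Ward identity of the background effective action gives the equivalence theorem in the following form \cite{BFM}. Up to a phase and power corrections, a longitudinal $Z$ leg equals an amputated leg of its Goldstone boson $\chi$ times $\sqrt{R_Z}\,m_0/m_Z$. Here $m_0$ is the mass formed from the bare coupling and the exact vev, and $R_Z$ is the residue of $1/[p^2-m_0^2-\Pi(p^2)]$, with $\Pi$ the one-particle-irreducible transverse self-energy. Transverse $Z$ pairs are power suppressed at tree level and do not interfere at leading power. Relative to its tree value the amplitude is thus $1+X+N$, with
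\begin{equation}\label{N}
N=\Pi'(m_Z^2)-\frac{\Pi(m_Z^2)}{m_Z^2}
\end{equation}
and $X$ the one-loop correction to the $\O\chi\chi$ vertex.

Vertex graphs with vev insertions, including Higgs exchange in the $s$ channel, are suppressed by $v^2/s$. Two graphs remain. The bubble involves the trace of the bracket in Eq.~(\ref{L2}), whose field-dependent part is $(6\lambda+C)\hat\Phi^2$. The triangle involves the last term of Eq.~(\ref{L2}) twice and has the numerator $4p_1\cdot p_2\simeq2s$. They give
\begin{equation}\label{X}
X=-\kappa(6\lambda+C)\left[2-\ln\frac{-s}{\mu^2}\right]-2\kappa\sum_{V=W,Z}C_V\,I_V ,
\end{equation}
\begin{equation}
I_V=\int_0^1\!dx\int_0^1\!dt\,\frac{-s\,x}{-s\,x^2t(1-t)+\Delta_V}\qquad(p^2=m_Z^2).
\end{equation}
The exchanged $W$ is accompanied by charged Goldstone bosons, and the exchanged $Z$ by Higgs bosons. With $u=x(1-x)$,
\begin{equation}
\Delta_W=m_W^2-up^2,\quad\Delta_Z=(1-x)m_Z^2+xm_h^2-up^2,\quad\Delta_f=m_f^2-up^2 ,
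\end{equation}
where $\Delta_f$ is needed below for fermions.

If $\Delta_V$ is replaced by $m_V^2$, then $I_V$ is the familiar equal-mass triangle and tends to $\frac12\ln^2(-s/m_V^2)$. In the difference from this case, the limit $s\to\infty$ can be taken at fixed $x$. Hence (see also Ref.~\cite{RD})
\begin{equation}
I_V\to\frac12\ln^2\frac{-s}{m_V^2}-2J_V,\qquad J_V=\int_0^1\frac{dx}x\ln\frac{\Delta_V}{m_V^2}.
\end{equation}
With $\vartheta=2\arcsin(m_h/2m_Z)$ the integrals are
\begin{equation}
J_W=-2\arcsin^2\frac{m_Z}{2m_W},\qquad J_Z=-\frac{\pi^2}3+\pi\vartheta-\frac{\vartheta^2}2 .
\end{equation}

The self-energy is needed only up to a constant times $p^2$, which drops out of Eq.~(\ref{N}). Let $\langle\cdot\rangle=\int_0^1dx$, $v_f=T_3/2-Q_f(1-c^2)$ and $a_f=T_3/2$, and let $N_f$ be the colour multiplicity. Then
\begin{align}
\frac{\Pi}\kappa={}&-p^2\Big\langle b\,\ln\frac{\Delta_W}{\mu^2}\Big\rangle
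+C_Z\Big\langle(2x-1)\frac{\partial\Delta_Z}{\partial x}\ln\frac{\Delta_Z}{\mu^2}\Big\rangle
+4m_Z^2\sum_VC_V\Big\langle\ln\frac{\Delta_V}{\mu^2}\Big\rangle\nonumber\\
&+8g_Z^2\sum_fN_f\Big\langle\left[(v_f^2+a_f^2)up^2-a_f^2m_f^2\right]\ln\frac{\Delta_f}{\mu^2}\Big\rangle ,\label{Pi}\\
b={}&8g^2c^2-\left[2g^2c^2+C_Z(2c^2-1)^2\right](1-4u).\nonumber
\end{align}
In $b$, the term $8g^2c^2$ comes from the magnetic moment of the $W$. The square bracket comes from the minimal couplings of the $W$ with its ghosts and of the charged Goldstone boson. The remaining terms of Eq.~(\ref{Pi}) are, in order, the $h\chi$ loop, the loops made from the last vertex of Eq.~(\ref{L2}), and the fermion loops.

Set $p^2=m_Z^2$, $\ell_i=\ln(\Delta_i/m_i^2)$ and $r_i=um_Z^2/\Delta_i$. Equation (\ref{N}) becomes
\begin{equation}
N=\kappa\Big[3y^2(L-L_t)-4\sum_VC_V(L-L_V)+n\Big],
\end{equation}
where
\begin{align}
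n={}&\frac43g_Z^2\sum_{f\ne t}N_f(v_f^2+a_f^2)
+\left\langle3y^2(\ell_t+r_t)-24g_Z^2(v_t^2+a_t^2)\,ur_t\right\rangle+\langle b\,r_W\rangle\nonumber\\
&-4\sum_VC_V\langle\ell_V+r_V\rangle
+C_Z\Big\langle\Big[6u-1+(1-2x)\Big(\frac{m_h^2}{m_Z^2}-1\Big)\Big]\ell_Z\Big\rangle .\label{n}
\end{align}
The relative correction to the width is $\delta_{ZZ}=2\,{\rm Re}\,(X+N)$, that is,
\begin{align}
\frac{\delta_{ZZ}}\kappa={}&\sum_VC_V\left[-2L_V^2+2\pi^2+8J_V+8(L_V-L)\right]\nonumber\\
&-(12\lambda+2C)(2-L)-6y^2(L_t-L)+2n .\label{dZZ}
\end{align}
Its logarithms of $m_W$, $m_Z$ and $m_t$ agree with those generated by the collinear anomalous dimension in Eq.~(25) of Ref.~\cite{CFKM}.

\subsection{The total width}

The inclusive width is the absorptive part of the two-point function of the gauge singlet $\O$. By the operator product expansion, its leading power is that of the massless, unbroken theory. At lowest order it equals $\zeta^2M^3/(8\pi\L^2)$.

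We work in $4-2\eps$ dimensions and give each correction in units of $\kappa(\mu^2/s)^\eps$ times the lowest-order width. Self-energies on massless external legs vanish. Let $Y=3y^2$ and $K=6\lambda$.

{\it Virtual gauge boson.} The numerator of the triangle is $2s+k^2-(k+p_1)^2-(k-p_2)^2$, and the last two terms give scaleless integrals. The scalar triangle and bubble give
\begin{equation}
2C\cos(\pi\eps)\Big(1-\frac{\pi^2\eps^2}{12}\Big)\Big(-\frac2{\eps^2}-\frac1\eps-2\Big)
=C\Big(-\frac4{\eps^2}-\frac2\eps-4+\frac{7\pi^2}3\Big).
\end{equation}

{\it Real gauge boson.} Label the two scalars 1, 2 and the boson 3, and let $y_{ij}=2p_i\cdot p_j/s$. The squared amplitude is $4Cy_{12}/(s\,y_{13}y_{23})$ times the lowest-order one. Integration over phase space gives
\begin{align}
\frac{4Ce^{\eps\gamma_E}}{\Gamma(1-\eps)}\int dy_{13}dy_{23}\,\frac{y_{12}^{1-\eps}}{(y_{13}y_{23})^{1+\eps}}
&=\frac{4Ce^{\eps\gamma_E}\Gamma(-\eps)^2\Gamma(2-\eps)}{\Gamma(1-\eps)\Gamma(2-3\eps)}\nonumber\\
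&=C\Big(\frac4{\eps^2}+\frac8\eps+24-\frac{7\pi^2}3\Big).
\end{align}

{\it Real quark pair.} Either scalar may have virtuality $xs$ and split into quarks. The two final states are distinct and do not interfere. Their sum is
\begin{equation}
2Y\,\frac{e^{\eps\gamma_E}\Gamma(1-\eps)}{\Gamma(2-2\eps)}\int_0^1dx\,x^{-1-\eps}(1-x)^{1-2\eps}=Y\Big(-\frac2\eps-6\Big).
\end{equation}

{\it Scalar rescattering.} The quartic bubble gives $K(-2/\eps-4)$.

The remaining pole is $(6C-2Y-2K)/\eps$. It is removed by renormalizing $\O$, and it reproduces the known anomalous dimension of $m^2$, namely $\kappa(12\lambda+6y^2-\frac92g^2-\frac32g'^2)$. The finite correction is
\begin{equation}\label{dtot}
\boxed{\ \delta_{tot}=\kappa\left[(20-6L)\,C+(2L-6)\,Y+(2L-4)\,K\right]\ }
\end{equation}

The constants can be tested in ${\cal N}=4$ super-Yang-Mills theory. The half-BPS scalar bilinear there has $Y=4C$ and $K=-C$, and its two-point function receives no one-loop correction \cite{DFS}. For these values Eq.~(\ref{dtot}) vanishes identically.

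\subsection{The rate}

Subtracting Eq.~(\ref{dtot}) from Eq.~(\ref{dZZ}) gives the correction to the branching ratio:
\begin{equation}\label{dB}
\boxed{\ \delta_B=\kappa\Big\{\sum_{V=W,Z}C_V\left[-2L_V^2+8L_V+2\pi^2-24+8J_V\right]-6y^2(L_t-3)+2n\Big\}\ }
\end{equation}
The scale $\mu$, the self-coupling $\lambda$ and the coefficient $\zeta$ have all cancelled. The result therefore does not depend on the scheme chosen for $\xi$. It also holds for any other heavy scalar that decays through $H^\dagger H$.

Let $\sigma_{\rm QCD}$ be the gluon-fusion cross section without electroweak corrections, and let $B_0$ be the lowest-order branching ratio. Our main result is
\begin{equation}\label{main}
\sigma(pp\to\phi\to ZZ)=\sigma_{\rm QCD}\,B_0\,(1+\delta),\qquad\delta=\delta_{gg}+\delta_B .
\end{equation}
The terms omitted from $\delta$ are of order $\kappa v^2/M^2$, up to logarithms, or of higher loop order.

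\section{Numerical Analysis}

\subsection{Cross sections}

All numbers below are direct evaluations of the formulas above and of published fits. No event simulation is involved. We take $\zeta=1$, $m_W=80.37$ GeV, $m_Z=91.19$ GeV, $m_h=125.2$ GeV and $m_t=172.5$ GeV. The gauge couplings are $g=2m_W/v$ and $g_Z=2m_Z/v$ with $v=246.22$ GeV. We use $y^2=0.75$ and $\alpha_s=0.083$ as representative running values.

These inputs give $J_W=-0.728$ and $J_Z=0.319$. The five terms of Eq.~(\ref{n}) are $1.347$, $-0.006$, $0.734$, $-0.234$ and $-0.016$, so $n=1.82$. We obtain $\delta_{gg}=0.97\%$ and
\begin{equation}
\delta_B=\kappa\left[-0.426\,L_W(L_W-4)-0.274\,L_Z(L_Z-4)-4.5\,(L_t-3)+1.27\right].
\end{equation}

In $B_0$ we keep all masses. In units of $M^3/(32\pi\L^2)$ the lowest-order widths are \cite{GRW,Cheung}
\begin{gather}
\Gamma_{ZZ}=f(x_Z),\qquad\Gamma_{WW}=2f(x_W),\qquad f(x)=\sqrt{1-x}\,\big(1-x+\tfrac34x^2\big),\nonumber\\
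\Gamma_{hh}=\sqrt{1-x_h}\,\big(1+\tfrac12x_h\big)^2,\quad\Gamma_{t\bar t}=3x_t(1-x_t)^{3/2},\quad\Gamma_{gg}=\frac{\alpha_s^2}{\pi^2}|7+F_t|^2 .
\end{gather}

For $\sigma_{\rm QCD}$ we use Eq.~(5.4) of Ref.~\cite{N3LO}. It describes a scalar whose gluonic contact coupling and top coupling are $\lambda_g$ and $\lambda_t$ times the SM values:
\begin{equation}
\sigma_{\rm QCD}=\lambda_g^2\sigma_g+\lambda_g\lambda_t\sigma_{gt}+\lambda_t^2\sigma_t .
\end{equation}
Here $\sigma_g$ is known at N$^3$LO with five massless flavours. The interference term $\sigma_{gt}$ and the top term $\sigma_t$ are known at NLO with the full top mass dependence.

The SM contact coupling is $\frac{\alpha_s}{12\pi}(1+\frac{11\alpha_s}{4\pi})$, whereas Eq.~(\ref{beta}) gives $\frac{7\alpha_s}{8\pi}(1+\frac{13\alpha_s}{14\pi})$. The QCD part of $\beta_y$ multiplies $m_t\bar tt$ by $1+2\alpha_s/\pi$. Matching at NLO,
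\begin{equation}
\lambda_g=\frac{21}2\frac v\L\Big(1-\frac{51\alpha_s}{28\pi}\Big),\qquad\lambda_t=\frac v\L\Big(1+\frac{2\alpha_s}\pi\Big).
\end{equation}
The three cross sections at 13 TeV follow from the fits (3.5) and (5.20)--(5.22) of Ref.~\cite{N3LO}. Table 1 collects the results.

\begin{table}[htb]
\caption{Radion rates in gluon fusion at $\sqrt s=13$ TeV. The last four rows are in fb\,TeV$^2$. The four-lepton rate is before cuts, with $BR(Z\to e^+e^-,\mu^+\mu^-)=0.0673$.}
\begin{center}
\begin{tabular}{lrrrr}
\hline\hline
$M$ (TeV) & 1.0 & 1.5 & 1.9 & 3.0\\
\hline
$\sigma_g$ (fb) & 184.5 & 36.86 & 12.39 & 0.947\\
$\sigma_{gt}$ (fb) & 16 & $-4.5$ & $-1.8$ & $-0.10$\\
$\sigma_t$ (fb) & 81 & 5.4 & 0.92 & 0.018\\
$B_0$ & 0.225 & 0.236 & 0.240 & 0.245\\
\hline
$\delta_B$ (\%) & $-2.7$ & $-7.5$ & $-10.5$ & $-16.9$\\
$\delta$ (\%) & $-1.8$ & $-6.5$ & $-9.5$ & $-15.9$\\
$\delta$, terms with $L_W,L_Z,L_t$ only (\%) & $-12.1$ & $-16.8$ & $-19.8$ & $-26.2$\\
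\hline
$\L^2\sigma_{\rm QCD}$ & 1133 & 221 & 74.0 & 5.67\\
$\L^2\sigma_{\rm QCD}B_0$ & 254 & 52.2 & 17.8 & 1.39\\
$\L^2\sigma(ZZ)$, Eq.~(\ref{main}) & 250 & 48.8 & 16.1 & 1.17\\
$\L^2\sigma(4\ell)$ & 1.13 & 0.221 & 0.073 & 0.0053\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We note the following.
\begin{itemize}
\item The branching ratio does not approach its tree-level limit $1/4$. It is $0.218$ at 1 TeV and falls to $0.203$ at 3 TeV.

\item The non-logarithmic terms add $10.3\%$ at every mass. Most of this is the term $18\kappa y^2$ from the total width, which a calculation of the $ZZ$ vertex alone cannot supply.

\item The omitted terms can only be estimated. Varying $y^2$ between $0.65$ and $0.9$ moves $\delta$ by at most $1.3$ percentage points. Second-order logarithms, of size $\delta^2/2$, are similar at 3 TeV. Power corrections of size $6\kappa y^2L_t^2m_t^2/M^2$ are $1\%$ at 1 TeV and $0.3\%$ at 3 TeV. The formula for $\delta$ should not be used below about 1 TeV.

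\item The absolute rates also carry the scale and parton-density uncertainties of Ref.~\cite{N3LO}, and they omit top loops beyond NLO. Effects of order $\Gamma_{tot}/M\simeq M^2/(8\pi\L^2)$, interference with the continuum, vector-boson fusion and associated production are not included.
\end{itemize}

\subsection{Bounds on the radion vev}

The rate scales as $1/\L^2$. Any lower bound on $\L$ obtained from the $ZZ$ peak with lowest-order electroweak input must therefore be multiplied by $\sqrt{1+\delta}$. The same holds for a discovery reach at fixed background. This factor is $0.97$ at 1.5 TeV and $0.92$ at 3 TeV.

As an example, ATLAS excludes $\sigma\times BR(ZZ)>2.0$ fb at 95\% confidence level for a narrow scalar of mass 1.9 TeV produced in gluon fusion \cite{ATLAS}. With the central value in Table 1 this gives
\begin{equation}
\L>2.84\ {\rm TeV}\qquad(M=1.9\ {\rm TeV}),
\end{equation}
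compared with $2.98$ TeV without the electroweak correction. At this point $\Gamma_{tot}/M\simeq2\%$, and we have applied the narrow-width limit without modification. The bound uses this one channel only.

\section{Summary and Conclusion}

We have obtained the resonant rate $gg\to\phi\to ZZ$ for a heavy RS radion at next-to-leading order in the electroweak couplings. The radion-gluon coupling at large mass is not given by the beta function alone, because the two-loop form factor of $H^\dagger H$, Eq.~(\ref{FF}), enters at the same order. The inclusive width, Eq.~(\ref{dtot}), removes the scheme dependence of the $ZZ$ width and supplies the largest non-logarithmic term. The net correction grows from about $-2\%$ at 1 TeV to $-16\%$ at 3 TeV. Extending it to lighter radions would require both two-loop quantities with their full mass dependence, which we have not calculated.

\end{document}
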